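# First-order cold-atom quantum simulator of a 3+1D U(1) lattice gauge theory with spin-$S$ links and fermionic matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent proposal extends Hubbard-model simulators of U(1) lattice gauge theory to 3+1D. It is limited to spin-1/2 links and hard-core bosonic matter, needs site-dependent interactions, and couples matter to the gauge field at second order in the tunneling $J$. Here we show that a six-component Hubbard model with site-independent on-site interactions realizes the 3+1D U(1) quantum link model at *first* order in $J$. The mapping holds for every link spin $S$, with either hard-core bosons or staggered fermions as matter. When each component tunnels only along its own links, Gauss's law is exact. For $S=1/2$ and bosonic matter, the static SU(6) Fermi–Hubbard model with a spin-dependent tilt suffices. For fermionic matter, three distinct intercomponent interaction strengths are necessary and sufficient in this encoding. We prove that local observables follow the gauge theory with error $O(J/\Delta)$, where $\Delta$ is the smallest detuning of an unwanted hop. An error mitigation scheme with $2p$ runs lowers the error to $O[(J/\Delta)^{2p}]$. Both bounds are independent of the system size.

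## I. Introduction

Hamiltonian lattice gauge theories (LGTs) [1] describe the real-time dynamics of charges and gauge fields without recourse to weak coupling. This dynamics is hard to compute classically, since Monte Carlo methods meet a sign problem [2] and tensor networks are limited by entanglement growth. Cold atoms offer another route [3]. Optical superlattices have realized large U(1) gauge theories in 1+1D [4] and 2+1D [5]. In 3+1D, a $\mathbb Z_2$ theory has recently been simulated digitally [6].

For the U(1) theory in 3+1D, Orlando, Su, Yang, and Halimeh [7] have mapped a quantum link model (QLM) [8] onto a tilted Bose–Hubbard superlattice, building on a 2+1D scheme [9]. Their links have spin $S=1/2$ and their matter is bosonic. They name larger $S$ and fermionic matter as open directions, and they identify the required site-dependent interaction as a significant experimental obstacle. Spin-1 links have been proposed in 1+1D and 2+1D using extended interactions [10,11]. In all these schemes the gauge–matter coupling is a two-hop process of order $J^2/U$, with $U$ the on-site interaction, and accuracy is assessed numerically. Proposals with fermionic matter use separate matter atoms, coupled to the links by correlated tunneling, light-assisted transitions, or spin-changing collisions [12,13].

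In this work, we store the whole 3+1D theory in six atomic components, one for each link at a vertex. The charge is the excess atom number on a site, and a single hop creates a pair or moves a charge. The table compares the result with the two closest proposals.

| | Ref. [7] | Ref. [11] | This work |
|---|---|---|---|
| Dimension | 3+1 | 2+1 | 3+1 |
| Link spin | 1/2 | 1 | any $S$ |
| Matter | bosons | bosons | bosons or fermions |
| Coupling | $\sim J^2/U$ | second order | $J$ |
| Interactions | site dependent | dipolar | on-site, site independent |
| Accuracy | numerical | numerical | proved for all sizes |

Several ingredients are known. Links made of atoms in double wells appear in Ref. [12], and a charging energy shared by the six links of a vertex appears in Ref. [14]. Tilted chains realize the 1+1D spin-1/2 QLM at first order [15]. Gauss's law allows matter to be eliminated, with fermions leaving local signs [16], and multifrequency drives produce occupation-dependent tunneling [17]. What is new, to our knowledge, is a 3+1D Hubbard model whose resonant single-atom hops give the full gauge–matter coupling, including these signs, together with guarantees on its accuracy. Like Refs. [7,11], we do not include a plaquette term.

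## II. Target 3+1D lattice gauge theory

We take a cubic lattice that is either periodic with even side lengths of at least four, or an open box. In a box, boundary vertices are completed by dangling links with frozen flux. Let $\mathbf e_1,\dots,\mathbf e_6$ be $-\hat x,-\hat y,-\hat z,\hat x,\hat y,\hat z$. The link $\ell=(\mathbf r,\alpha)$ joins the even vertex $\mathbf r$ to the odd vertex $\mathbf r'=\mathbf r+\mathbf e_\alpha$, and we call $\alpha$ its *color*. Every vertex touches exactly one link of each color.

With a spin $S$ on each link, the target is

$$
\hat H_{\rm target}=-\kappa\sum_\ell\eta_\ell\big(\hat\psi^\dagger_{\mathbf r}\hat S^+_\ell\hat\psi_{\mathbf r'}+\text{H.c.}\big)+m\sum_{\mathbf r}(-1)^{\mathbf r}\hat\psi^\dagger_{\mathbf r}\hat\psi_{\mathbf r}+g^2\sum_\ell(\hat S^z_\ell)^2. \tag{1}
$$

Here $\kappa>0$, $\hat\psi$ is a hard-core boson or a fermion, and $\eta_\ell=\pm1$ are fixed signs, such as the staggered-fermion phases. The operator $\hat S^z_\ell$ is the electric flux from the even end to the odd end. For $S=1/2$ and bosons, Eq. (1) is the target of Ref. [7] up to a particle-hole transformation.

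Gauss's law reads

$$
\hat q_{\mathbf r}\equiv\sum_{\ell\ni\mathbf r}\hat S^z_\ell=\begin{cases}\hat\psi^\dagger_{\mathbf r}\hat\psi_{\mathbf r},&\mathbf r\text{ even},\\ 1-\hat\psi^\dagger_{\mathbf r}\hat\psi_{\mathbf r},&\mathbf r\text{ odd}.\end{cases} \tag{2}
$$

The physical sector $\mathcal H_{\rm phys}$ therefore has one basis state for each flux configuration with all $q_{\mathbf r}\in\{0,1\}$. We write $\hat{\mathcal P}$ for the projector onto these configurations. We also set $k_\ell=S+S^z_\ell\in\{0,\dots,2S\}$, and write $k_{\mathbf r,\beta}$ for its value on the link of color $\beta$ at $\mathbf r$.

Up to a constant, Eq. (1) acts on $\mathcal H_{\rm phys}$ as

$$
\hat H_{\rm target}=-\kappa\sum_\ell\big(\hat\sigma_\ell\hat{\mathcal P}\hat S^+_\ell\hat{\mathcal P}+\text{H.c.}\big)+m\sum_{\mathbf r}\hat q_{\mathbf r}+g^2\sum_\ell(\hat S^z_\ell)^2. \tag{3}
$$

For bosons $\hat\sigma_\ell=1$. For fermions, Appendix A gives

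$$
\sigma_\ell=(-1)^{\sum_{\beta<\alpha}(k_{\mathbf r,\beta}+k_{\mathbf r',\beta})}. \tag{4}
$$

Any fixed signs $\zeta_\ell$ in the first sum of Eq. (3), including $\eta_\ell$, are removed by multiplying each basis state by $\prod_\ell\zeta_\ell^{k_\ell}$. We use this freedom throughout.

## III. Mapping to a six-component Hubbard model

We place one Hubbard site on each vertex. Atoms $\hat a_{\mathbf r,\alpha}$ come in six colors, with occupations $\hat n_{\mathbf r,\alpha}$ and total $\hat N_{\mathbf r}=\sum_\alpha\hat n_{\mathbf r,\alpha}$. They are bosons for general $S$, and they may be fermions for $S=1/2$. The statistics of the atoms is unrelated to that of the simulated matter.

In this section, color $\alpha$ tunnels only along links of color $\alpha$. Section IV removes this assumption for $S=1/2$. The Hamiltonian is

$$
\hat H(t)=\hat H_0+\hat D-\sum_{\ell=(\mathbf r,\alpha)}\big[J_\alpha(t)\,\hat a^\dagger_{\mathbf r,\alpha}\hat a_{\mathbf r',\alpha}+\text{H.c.}\big], \tag{5}
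$$

with

$$
\begin{aligned}
\hat H_0&=\sum_{\mathbf r}\Big[\tfrac12\sum_{\alpha,\beta}U_{\alpha\beta}\,\hat a^\dagger_{\mathbf r,\alpha}\hat a^\dagger_{\mathbf r,\beta}\hat a_{\mathbf r,\beta}\hat a_{\mathbf r,\alpha}-\tfrac U2(-1)^{\mathbf r}\hat N_{\mathbf r}\Big],\\
\hat D&=\sum_{\mathbf r}\Big[m(-1)^{\mathbf r}\hat N_{\mathbf r}+\tfrac{g^2}{2}\sum_\alpha\hat n_{\mathbf r,\alpha}(\hat n_{\mathbf r,\alpha}-1)\Big].
\end{aligned} \tag{6}
$$

The term $\hat D$ is a small detuning of the checkerboard potential and of the intracolor interaction. All interactions are the same on every site.

We load $2S$ atoms of color $\alpha$ on each link of that color, and $\hat H(t)$ conserves this number. These atoms form a spin $S$:

$$
\hat n_{\mathbf r,\alpha}=S+\hat S^z_\ell,\qquad \hat n_{\mathbf r',\alpha}=S-\hat S^z_\ell,\qquad \hat a^\dagger_{\mathbf r,\alpha}\hat a_{\mathbf r',\alpha}=\hat S^+_\ell. \tag{7}
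$$

For fermionic atoms, Eq. (7) holds with the Fock basis ordered link by link. Summing over colors gives, on every vertex,

$$
(-1)^{\mathbf r}\hat q_{\mathbf r}=\hat N_{\mathbf r}-6S. \tag{8}
$$

The left side is the divergence of the electric field. Equation (8) is thus Gauss's law with charge $\hat N_{\mathbf r}-6S$, and it holds for all parameters and times. Equation (7) also turns $\hat D$ into the last two terms of Eq. (3), up to a constant.

It remains to restrict the charges to $q_{\mathbf r}\in\{0,1\}$ and to generate the signs. For equal interactions $U_{\alpha\beta}=U>0$, the first task is done by

$$
\hat H_0=\frac U2\sum_{\mathbf r}\hat q_{\mathbf r}(\hat q_{\mathbf r}-1)+\text{const},
$$

whose ground space is $\mathcal H_{\rm phys}$.

To treat general interactions, consider a hop of color $\alpha$ from $\mathbf r'$ to $\mathbf r$. Let $d_\beta=n_{\mathbf r,\beta}-n_{\mathbf r',\beta}$ before the hop. The hop changes $\hat H_0$ by

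$$
\omega_\alpha(d)=\sum_\beta U_{\alpha\beta}d_\beta+U_{\alpha\alpha}-U. \tag{9}
$$

In the frame rotating with $\hat H_0$, its amplitude is proportional to $J_\alpha(t)e^{i\omega_\alpha(d)t}$. We take $J_\alpha(t)$ to be a finite sum of tones. Let $\bar H$ be the time-independent part of the Hamiltonian in this frame, and let $\Delta$ be a lower bound on the moduli of all nonzero frequencies.

**Result 1.** *For every $S$, in each of the following cases, $\bar H$ leaves $\mathcal H_{\rm phys}$ invariant and acts on it as $\hat H_{\rm target}$.*

*(i) Bosonic matter. Take $U_{\alpha\beta}=U$ and static tunneling $J_\alpha=\kappa$. All frequencies are integer multiples of $\Delta=U$.*

*(ii) Fermionic matter. Take $U_{\alpha\beta}=U+uM_{\alpha\beta}$ with $U=(16S+1)u>0$, where the symmetric matrix $M$ has the nonzero entries*

$$
M_{12}=M_{56}=1,\qquad M_{13}=M_{23}=M_{45}=M_{46}=2. \tag{10}
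$$

*Drive the tunneling with*

$$
J_\alpha(t)=\kappa\sum_{\nu=-8S}^{8S}c_\alpha(\nu)e^{-i\nu ut}, \tag{11}
$$

*where $c_1=c_6=1$, $c_2=c_5=(-1)^\nu$, and $c_3=c_4=\cos(\pi\nu/2)$. All frequencies are integer multiples of $\Delta=u$.*

*(iii) Either kind of matter, with untuned interactions. Let each row of $U_{\alpha\beta}$ be linearly independent over the rationals, as holds for almost all interactions. For each $d\in\{-2S,\dots,2S\}^6$ with $\sum_\beta d_\beta=0$, include in $J_\alpha$ the tone $e^{-i\omega_\alpha(d)t}$. Its amplitude is $\kappa$ for bosons and $\kappa(-1)^{\sum_{\beta<\alpha}d_\beta}$ for fermions.*

*Proof.* Set $j=\sum_\beta d_\beta$, which equals $q_{\mathbf r}+q_{\mathbf r'}$ by Eq. (8). Suppose that exactly the hops with $j=0$ are resonant. From a physical state, a forward hop is then resonant only if $q_{\mathbf r}=q_{\mathbf r'}=0$. A forward hop raises $j$ by two, so a backward hop is resonant only if $q_{\mathbf r}=q_{\mathbf r'}=1$. These are precisely the transitions of $\hat{\mathcal P}\hat S^\pm_\ell\hat{\mathcal P}$.

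Moreover, $d_\beta=k_{\mathbf r,\beta}+k_{\mathbf r',\beta}-2S$. The sign (4) therefore equals $(-1)^{\sum_{\beta<\alpha}d_\beta}$ up to a fixed sign. It suffices to check that the resonant hops are those with $j=0$ and that they carry the required sign.

In case (i), $\omega_\alpha=Uj$, and the claim follows. In case (iii), $\omega_\alpha(d)$ determines $d$. A hop is then resonant with its own tone if $j=0$, and with no tone otherwise.

In case (ii), $\omega_\alpha=Uj+u\nu_\alpha$ with $\nu_\alpha=\sum_\beta M_{\alpha\beta}d_\beta$. Since $|d_\beta|\le2S$, we have $|\nu_\alpha|\le8S$. The resonance condition $(16S+1)j+\nu_\alpha-\nu=0$ forces $j=0$ and $\nu=\nu_\alpha$. The resonant amplitude is $\kappa c_\alpha(\nu_\alpha)$, where

$$
\nu_2=d_1+2d_3,\quad \nu_3=2(d_1+d_2),\quad \nu_4=2(d_5+d_6),\quad \nu_5=d_6+2d_4.
$$

For $\alpha=1,\dots,6$, this gives the signs

$$
1,\quad(-1)^{d_1},\quad(-1)^{d_1+d_2},\quad(-1)^{d_5+d_6},\quad(-1)^{d_6},\quad1.
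$$

The first three are the required ones. For the last three, $j=0$ and $d_\alpha=2S^z_\ell\equiv2S\pmod2$ imply $\sum_{\beta<\alpha}d_\beta\equiv2S+\sum_{\beta>\alpha}d_\beta\pmod 2$. They are therefore correct up to the fixed sign $(-1)^{2S}$. ∎

Case (ii) uses three distinct intercolor interaction strengths, and this number cannot be lowered.

**Result 2.** *On a periodic lattice, suppose the $U_{\alpha\beta}$ with $\alpha\neq\beta$ take at most two values. Then no choice of on-site potentials and tones makes $\bar H$ act on $\mathcal H_{\rm phys}$ as the fermionic target, whatever phases are assigned to the basis states.*

The proof is in Appendix A.

## IV. Experimental proposal

For $S=1/2$, an ordinary cubic lattice with color-independent tunneling is enough, because a tilt can assign each color to its links. The six nuclear-spin states of $^{173}$Yb have equal contact interactions and realize the SU(6) Fermi–Hubbard model [18]. We label them by their spin projection $I_\alpha=\alpha-7/2$. In an open box, we consider the static Hamiltonian

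$$
\hat H_{\rm SU(6)}=-J\sum_{\langle\mathbf r\mathbf r'\rangle,\alpha}\big(\hat a^\dagger_{\mathbf r,\alpha}\hat a_{\mathbf r',\alpha}+\text{H.c.}\big)+\frac U2\sum_{\mathbf r}\hat N_{\mathbf r}(\hat N_{\mathbf r}-1)+\sum_{\mathbf r,\alpha}V_{\mathbf r,\alpha}\hat n_{\mathbf r,\alpha}, \tag{12}
$$

$$
V_{\mathbf r,\alpha}=\gamma\big[I_\alpha(r_x+r_y+r_z)+r_x-r_z\big]+\Big(m-\frac\delta2\Big)(-1)^{\mathbf r}. \tag{13}
$$

The potential consists of a spin-dependent gradient along $(1,1,1)$, a spin-independent gradient along $(1,0,-1)$, and a checkerboard offset. Now $\hat H_0$ denotes all on-site terms except the one proportional to $m$, and $\mathcal H_{\rm phys}$ is embedded through Eq. (7).

**Result 3.** *Let $\delta=U-3\gamma/2$, with $\gamma=U/6$ or $\gamma=3U$. Then $\bar H$ leaves $\mathcal H_{\rm phys}$ invariant and acts on it as the target of Ref. [7], with $\kappa=J$. All frequencies are integer multiples of $\Delta=\min(\gamma,U)$.*

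*Proof.* Along axis $\mu=1,2,3$, color $\beta$ feels the slope $\gamma(\beta-\mu-3/2)$. Let it hop from the odd site $\mathbf r+\mathbf e_\alpha$ to the even site $\mathbf r$, and set $j=N_{\mathbf r}-N_{\mathbf r+\mathbf e_\alpha}$. The interaction energy changes by $U(j+1)$ and the checkerboard energy by $-\delta$. Adding the tilt gives

$$
\omega=\begin{cases}Uj+\gamma(\beta-\alpha),&\alpha\le3,\\ Uj-\gamma(\beta-\alpha),&\alpha\ge4.\end{cases} \tag{14}
$$

For $\gamma=U/6$, the bound $|\beta-\alpha|\le5$ shows that $\omega=0$ only if $j=0$ and $\beta=\alpha$. For $\gamma=3U$, the same holds for every hop that starts or ends in a physical state, since such hops have $|j|\le2$. The argument of Result 1(i) then applies. ∎

With the values of Ref. [7], $J=30$ Hz and $U\simeq1440$ Hz, the coupling is $\kappa=30$ Hz instead of $4\sqrt2J^2/U\simeq3.5$ Hz. The ratio $\kappa/\Delta$ is $1/8$ for the weak tilt and $1/48$ for the strong one. The simulator uses one site per vertex instead of eight.

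A vacuum state is obtained by filling the even sublattice with three colors and the odd sublattice with the other three. Color-resolved occupations give the electric field through Eq. (7) and the charge through Eq. (8). They can be read layer by layer, as proposed in Ref. [7]. The spin-dependent gradient can be supplied by a vector light shift, as in optical Stern–Gerlach detection [19].

Fermionic matter can also be obtained in an ordinary lattice. Take fermionic atoms with the interactions (10), and replace the tilt by $\gamma\alpha(r_x+r_y+r_z)$. Along a given axis, color $\beta$ then has the finitely many lines $\omega_\beta(d)+U-\delta\mp\gamma\beta$, where the sign distinguishes the two hopping directions. For $(\delta,\gamma)$ outside a finite union of straight lines, these frequencies are nonzero, and their moduli differ between different colors or directions. A real modulation of the tunneling along each axis, with one cosine per wanted line, therefore reproduces $\bar H$ of Result 1(ii). Rational values of $\delta/u$ and $\gamma/u$ keep all frequencies commensurate, at the price of a smaller $\Delta$.

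These schemes have experimental costs. Sites hold two to four atoms for $S=1/2$, so three-body loss limits the evolution time [20]. The tilts must avoid interband resonances. Fermionic matter needs color-dependent interactions, which the ground states of $^{173}$Yb alone do not provide. For $S\ge1$ we assume six bosonic states with link-selective tunneling and no spin-changing collisions, which is considerably more demanding than Eq. (12).

## V. Analytical benchmarks

We now compare the full Hubbard dynamics with the gauge theory. The following applies to Eq. (5) for every $S$, and to the fermionic atoms of Sec. IV. We set $\epsilon=\kappa/\Delta\le1$ and $\tau=\kappa t\ge0$, and keep $m/\kappa$ and $g^2/\kappa$ fixed.

Let $\hat O$ be an observable with $\|\hat O\|\le1$, supported in a ball of fixed radius and even in any fermion operators. It is evaluated in the rotating frame. For functions of the occupations, such as charge and flux correlators, this is the same as the laboratory frame.

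**Result 4.** *For every initial state in $\mathcal H_{\rm phys}$ and every $t\geq0$,*

$$
\big|\langle\hat O(t)\rangle_{\rm Hubbard}-\langle\hat O(t)\rangle_{\rm target}\big|\le C\epsilon(1+\tau)^4. \tag{15}
$$

*The constant $C$ depends on $S$, the fixed ratios, the number of tones, and the radius of the ball. It does not depend on the lattice size, the state, $\epsilon$, or $t$.*

Appendix B gives the proof, which follows the standard combination of a local rotation with Lieb–Robinson bounds [21]. We have not evaluated $C$ numerically.

The bound is linear in $\kappa/\Delta$. The formal corrections to the scheme of Ref. [7] are of order $J^2/U^2$, which is also linear in its coupling. For a single run, the gain is therefore a larger coupling at given tunneling. The next section improves the scaling with accuracy as well.

## VI. Analog quantum error mitigation

Reference [7] corrects the matter density with a formula based on a probabilistic model of virtual hops. The first-order mapping admits a correction with a proven error bound, for every local function of the occupations.

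Assume that all frequencies are integer multiples of $\Delta$, as in Results 1(i), 1(ii), and 3. Start from a Fock state in $\mathcal H_{\rm phys}$, and let $\hat O$ be diagonal in the occupations. Choose $t\in(2\pi/\Delta)\mathbb N$. For $l=1,\dots,p$, perform two runs of duration $lt$, with couplings

$$
(\kappa/l,\ m/l,\ g^2/l)\qquad\text{and}\qquad(\kappa/l,\ -m/l,\ -g^2/l),
$$

leaving $\hat H_0$ and the tone frequencies unchanged. Let $O_l$ be the mean of the two expectation values, and define

$$
\langle\hat O\rangle_{\rm EM}=\sum_{l=1}^pw_lO_l,\qquad w_l=\prod_{\substack{i=1\\ i\ne l}}^p\frac{l^2}{l^2-i^2}. \tag{16}
$$

**Result 5.** *For every $p\geq1$ there is a constant $C_p$, independent of the lattice size, the initial Fock state, $\epsilon$, and $t$, such that*

$$
\big|\langle\hat O\rangle_{\rm EM}-\langle\hat O(t)\rangle_{\rm target}\big|\le C_p\big[\epsilon(1+\tau)^4\big]^{2p}. \tag{17}
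$$

Appendix B shows that reversing $m$ and $g^2$ is equivalent to reversing $\epsilon$. This is a version of the dynamical $U\to-U$ symmetry of Hubbard models [22]. The mean removes all odd orders in $\epsilon$, and Richardson extrapolation [23] removes the even orders below $2p$. Such extrapolation has been justified for ground and thermal states of perturbative simulators in Ref. [24], which lists dynamics as a future direction.

For $S=1/2$, the second run only reverses the mass. At $m=0$, a single run therefore already has error $O(\epsilon^2)$. For $p=2$, the estimator is $(4O_2-O_1)/3$. At fixed $\tau$, a systematic error $\xi$ is reached with runs of duration $O(\xi^{-1/2p})/\Delta$, compared with $O(\xi^{-1})/\Delta$ from Eq. (15).

Result 5 also bounds leakage. Let $\hat O$ project onto a forbidden charge at a given vertex or, in the tilted lattice, onto a wrong atom number on a given link. Its target value is zero, and both runs give nonnegative values. Hence the leakage probability in each run is at most $2C_1\epsilon^2(1+\tau)^8$ at the chosen times.

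## VII. Conclusions and outlook

We have shown that single-atom tunneling and site-independent on-site interactions suffice to realize the 3+1D U(1) QLM with dynamical matter at first order. The construction covers every link spin and both matter statistics, which addresses two of the three extensions proposed in Ref. [7]. The model of that work is obtained from a static SU(6) Fermi–Hubbard Hamiltonian. The dynamics of local observables has an error bound independent of the volume, and for commensurate frequencies the error can be reduced to any order by classical postprocessing.

The third extension, an independently tunable plaquette term, remains open in this architecture. Our bounds concern the single-band Hubbard model without loss. An ab initio treatment of the optical potentials, together with numerical values for the constants, would be the next step toward an experiment.

## Appendix A: Fermionic signs

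*Derivation of Eq. (4).* This is a form of the elimination of fermions in Ref. [16]. Let $\hat\chi_{\mathbf r}=\hat\psi_{\mathbf r}+\hat\psi^\dagger_{\mathbf r}$ and $\hat\Gamma_\ell=\hat\chi_{\mathbf r}\hat\chi_{\mathbf r'}$. Two distinct $\hat\Gamma$'s anticommute if their links share a vertex, and commute otherwise. For a physical configuration $k$, define

$$
|k\rangle=\prod_\ell\hat\Gamma_\ell^{k_\ell}\,|\Phi\rangle\otimes|k\rangle_{\rm links}.
$$

The product runs over dynamical links, with colors increasing from left to right. The Fock state $|\Phi\rangle$ is chosen so that Eq. (2) holds for one physical $k$. It then holds for all physical $k$, because $\hat\Gamma_\ell$ flips the occupations at both ends of $\ell$, and an occupation is fixed by its parity.

The operator $\hat\psi^\dagger_{\mathbf r}\hat\psi_{\mathbf r'}$ acts as $\hat\Gamma_\ell$ when $q_{\mathbf r}=q_{\mathbf r'}=0$, and it vanishes on the other physical states. Moving $\hat\Gamma_\ell$ past the factors of lower color produces the sign (4). Dangling links contribute only a fixed sign.

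*Proof of Result 2.* Every two-coloring of the pairs among six objects contains a monochromatic triangle. Hence there are colors $\alpha_1<\alpha_2<\alpha_3$ with equal mutual interactions. Let $\ell_1,\ell_2,\ell_3$ be the links of these colors at an even vertex $\mathbf r$.

Take a vacuum with $k=2S$ on three colors, including $\alpha_2$ but not $\alpha_1$ or $\alpha_3$, and $k=0$ on the others. Raise the link of color $\alpha_1$ at the far end of $\ell_2$. Now $q=1$ at that end, while $q=0$ at $\mathbf r$ and at the far ends of $\ell_1$ and $\ell_3$. Writing $\pm i$ for raising or lowering $\ell_i$, the sequence

$$
+1,\ -2,\ +3,\ -1,\ +2,\ -3
$$

is a closed loop in $\mathcal H_{\rm phys}$. It is the exchange process of Levin and Wen [25]. The product of the six matrix elements does not depend on the phases of the basis states.

Each link is moved once in each direction. Between its two moves, one of the other two links is raised and one is lowered. By Eq. (4), the two moves of $\ell_1$ have equal signs, as do those of $\ell_3$, while those of $\ell_2$ have opposite signs. The product is therefore negative in the fermionic target.

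In the Hubbard model, the two moves of a link differ by replacing one spectator color at $\mathbf r$ with the other. The equal interactions leave the frequency (9) unchanged, and on-site potentials shift both frequencies equally. The two resonant amplitudes are thus complex conjugates. The product is nonnegative, which is a contradiction. ∎

## Appendix B: Error bounds

We set $\kappa=1$, so that $t=\tau$. In the rotating frame, the Hamiltonian is $h(t/\epsilon)$, where

$$
h(\theta)=\sum_\nu h_\nu e^{i\nu\theta},\qquad h_0=\bar H.
$$

The set of frequencies is finite and independent of the volume, with $|\nu|\ge1$ for $\nu\neq0$.

We call an operator *finite range* if it is a sum of uniformly bounded terms, one per vertex, each supported within a fixed distance of that vertex. Every $h_\nu$ is finite range. For Eq. (5), this holds on the space of link spins, each assigned to its even end. For Sec. IV, it holds on the fermionic Fock space, where all operators below are even. Commutators of finite-range operators are finite range. Throughout, $C$ denotes constants independent of the volume, $t$, and $\epsilon$.

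**1. Locality estimates.** Let $L$ be finite range and Hermitian, and let $\mathcal T_t(A)=e^{iLt}Ae^{-iLt}$. Let $B_j$ be the ball of radius $j$ about a chosen center. Write $\mathcal T^B_t$ for the evolution generated by the terms of $L$ inside $B$. The Lieb–Robinson bound for spins and for even fermionic operators [26] provides constants $C$ and $v$ such that, for $A$ supported in $B_j$ and all $i\ge0$,

$$
\|\mathcal T_t(A)-\mathcal T^{B_{j+i}}_t(A)\|\le C(1+j)^3e^{v|t|-i}\|A\|. \tag{B1}
$$

For $R\ge1$, define $\|A\|_R=\inf\sum_je^{j/R}\|A_j\|$. The infimum is over decompositions $A=\sum_jA_j$ with $A_j$ supported in $B_j$. We call $Z=\sum_{\mathbf r}Z_{\mathbf r}$ *quasilocal* if $\|Z_{\mathbf r}\|_{R_0}\le C$ about the center $\mathbf r$, for a fixed $R_0$. Then

$$
\|[Z,A]\|_{2R}\le CR^3\|A\|_R\quad\text{for finite-range }Z, \tag{B2}
$$

$$
\|[Z,A]\|\le CR^3\|A\|_R\quad\text{for quasilocal }Z, \tag{B3}
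$$

$$
\|\mathcal T_t(A)\|_{4R}\le C\|A\|_R\quad\text{for }R\ge1+|t|. \tag{B4}
$$

For Eq. (B2), at most $C(1+j)^3$ terms of $Z$ overlap $B_j$. They enlarge its radius by a constant, and $(1+j)^3\le CR^3e^{j/2R}$.

For Eq. (B3), the radius-$i$ piece of $Z_{\mathbf r}$ has norm at most $Ce^{-i/R_0}$. It overlaps $B_j$ for at most $C(1+i+j)^3$ vertices $\mathbf r$. Summing over $i$ gives $\|[Z,A_j]\|\le C(1+j)^3\|A_j\|$, and we sum over $j$ as before.

For Eq. (B4), put $i_0=\lceil v|t|\rceil+3j$. Write $\mathcal T_t(A_j)$ as a telescoping sum of the evolutions in $B_{j+i_0+n}$, with $n\geq0$. By Eq. (B1), the $n$th term has norm at most $Ce^{-n}\|A_j\|$. Its weight is $e^{(j+i_0+n)/4R}\le Ce^{j/R}e^{n/4}$, so the sum over $n$ converges.

**2. Removing the oscillating terms.** Fix $N\geq1$ and $0<|\epsilon|\le1$. Let $K(\theta)=\sum_{n=1}^N\epsilon^nK_n(\theta)$ be Hermitian with $K(0)=0$. Write the propagator as $W(t)=e^{-iK(t/\epsilon)}W'(t)$. The generator of $W'$ is

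$$
h'=e^{iK}he^{-iK}-\frac1\epsilon\int_0^1ds\,e^{isK}(\partial_\theta K)e^{-isK}. \tag{B5}
$$

For $n<N$, the coefficient of $\epsilon^n$ has the form $Q_n-\partial_\theta K_{n+1}$. Here $Q_0=h$, and for $n\geq1$, $Q_n$ is a finite sum of nested commutators of $h$, $K_1,\dots,K_n$, and their derivatives.

Let $L_n$ be the time average of $Q_n$, and choose

$$
K_{n+1}(\theta)=\int_0^\theta d\theta'\,\big[Q_n(\theta')-L_n\big].
$$

In particular, $L_0=\bar H$ and $K_1=\sum_{\nu\ne0}h_\nu(e^{i\nu\theta}-1)/(i\nu)$. The operator $K_1$ is finite range uniformly in $\theta$, even for incommensurate frequencies. If all $\nu$ are integers, induction shows that every $K_n$ is a finite-range trigonometric polynomial that vanishes on $2\pi\mathbb Z$. We use $N>1$ only in this case.

Now expand both conjugations in Eq. (B5) to $N$ nested commutators, using Taylor's formula with integral remainder. This gives

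$$
h'=L(\epsilon)+\epsilon^NZ(t),\qquad L(\epsilon)=\sum_{n<N}\epsilon^nL_n.
$$

The remainder $Z(t)$ is a finite sum of finite-range operators, some of them conjugated by $e^{isK}$ and integrated over $s\in[0,1]$. By Eq. (B4), it is quasilocal uniformly in $t$ and $\epsilon$.

Let $\mathcal T_t$ be generated by $L(\epsilon)$. Differentiating $W'(s)^\dagger\mathcal T_{t-s}(O)W'(s)$ in $s$ and applying Eqs. (B3) and (B4), we obtain

$$
\|W'(t)^\dagger OW'(t)-\mathcal T_t(O)\|\le|\epsilon|^N\int_0^tds\,\|[Z(s),\mathcal T_{t-s}(O)]\|\le C|\epsilon|^N(1+t)^4. \tag{B6}
$$

**3. Proof of Result 4.** Take $N=1$, so that $L=\bar H$. The remaining rotation changes the observable by $\|e^{iK}Oe^{-iK}-O\|\le\|[K,O]\|\le C\epsilon$. On $\mathcal H_{\rm phys}$, $\bar H$ generates the target dynamics. Together with Eq. (B6), this gives Eq. (15). ∎

**4. Proof of Result 5.** Take $N=2p$. Let $F(\epsilon)$ be the expectation value at time $t$ under $h(\cdot/\epsilon)$. If $t/\epsilon\in2\pi\mathbb Z$, then $K(t/\epsilon)=0$. By Eq. (B6), $F(\epsilon)$ then differs from $f(\epsilon)=\langle\mathcal T_t(O)\rangle$ by at most $C|\epsilon|^{2p}(1+t)^4$.

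The function $f$ is smooth on $[-1,1]$, and $f(0)$ is the target value. Its derivatives follow from

$$
\partial_\epsilon\mathcal T_t(A)=i\int_0^tds\,\mathcal T_s\big([\partial_\epsilon L,\mathcal T_{t-s}(A)]\big).
$$

The $n$th derivative is a finite sum of terms. Each has at most $n$ time integrals, at most $n$ commutators with finite-range operators, and at most $n+1$ evolutions. We apply Eqs. (B2) and (B4) repeatedly, starting from $R=1+t$. Each integral costs a factor $t$, and each commutator a factor $C(1+t)^3$. Thus $|f^{(n)}(\epsilon)|\le C(1+t)^{4n}$ for $n\le2p$. Taylor's theorem gives, whenever $t/\epsilon\in2\pi\mathbb Z$,

$$
\Big|F(\epsilon)-\sum_{n<2p}f_n\epsilon^n\Big|\le C|\epsilon|^{2p}(1+t)^{8p},\qquad f_n=\frac{f^{(n)}(0)}{n!}. \tag{B7}
$$

Next, write $h(\theta)=D+T(\theta)$, where $T$ is the hopping term. The tone amplitudes are real, so $T(\theta)^*=T(-\theta)$ in the Fock basis. The parity $\Pi$ of the number of atoms on even sites commutes with $D$ and anticommutes with $T$. Therefore, if $\psi(t)$ evolves under $D+T(t/\epsilon)$, then $\Pi\psi(t)^*$ evolves under $-D+T(-t/\epsilon)$.

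This map preserves the initial Fock state up to a sign, and it preserves all diagonal expectation values. A run with $(-D,\epsilon)$ thus gives the same result as a run with $(D,-\epsilon)$. Dividing all couplings by $l$ and multiplying the duration by $l$ replaces $\epsilon$ by $\epsilon/l$ at fixed $\tau$, and preserves the stroboscopic condition. Hence

$$
O_l=\tfrac12\big[F(\epsilon/l)+F(-\epsilon/l)\big].
$$

The odd terms in Eq. (B7) cancel in this mean. The $w_l$ are the Lagrange weights for extrapolating from the nodes $l^{-2}$ to zero. They satisfy $\sum_lw_l=1$ and $\sum_lw_l\,l^{-2n}=0$ for $1\le n<p$. Only $f_0$ and the remainders survive, which proves Eq. (17). ∎
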